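\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\la}{\langle\lambda\rangle}

\begin{document}

\title[The M\"untz--Sz\'asz problem on the half-line]{Ces\`aro numbers, fractional differences and the M\"untz--Sz\'asz problem on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

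\subjclass[2020]{30B60, 41A30, 47B37, 30C15, 40G05}
\keywords{Ces\`aro operators, Ces\`aro numbers, M\"untz--Sz\'asz theorem, zero sets, long sequences of intervals}

\begin{abstract}
We determine when the functions $t^{\lambda-1/2}e^{-t}$, $\lambda\in\Lambda$, span $L^2(0,\infty)$, for an arbitrary sequence $\Lambda$ in the right half-plane. Fuchs solved this problem in 1946 for separated positive exponents. In general no condition on the real parts and moduli of the exponents can decide it, and the answer involves long sequences of intervals in the sense of Beurling and Malliavin. The theorem holds for a wide class of weights. It characterizes the zero sequences of the Kriete--Trutt space of the Ces\`aro operator. It also tells which families of Ces\`aro numbers, the eigenvectors of the dual generalized Ces\`aro operators, are complete in the Sobolev-Lebesgue sequence spaces $\tau_p^\alpha$; for $p\ne2$ we assume that $\Lambda$ stays away from the imaginary axis.
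\end{abstract}

\maketitle

\section*{Introduction}

The Ces\`aro numbers $k^\gamma(n)$ of order $\gamma\in\C$ are the Taylor coefficients of $(1-\zeta)^{-\gamma}$. They define the Weyl differences and the dual generalized Ces\`aro operators,
$$
W^sf(n)=\sum_{j=n}^\infty k^{-s}(j-n)f(j),\qquad
\mathcal C_\beta^*f(n)=\sum_{j=n}^\infty\frac{k^\beta(j-n)}{k^{\beta+1}(j)}f(j),\quad\Real\beta>0.
$$
Abadias and Miana \cite{AM} found the spectrum of $\mathcal C_\beta^*$ on the Sobolev-Lebesgue spaces $\tau_p^\alpha$, a scale which starts at $\tau_p^0=\ell^p$. For $\Real\lambda>0$ the sequence $k^{1-1/p-\lambda}$ is an eigenvector of all these operators, and the corresponding eigenvalues are dense in the spectrum. The next question in the spectral analysis of $\mathcal C_\beta^*$ is the subject of this paper: \emph{for which sequences $\Lambda$ do the eigenvectors $k^{1-1/p-\lambda}$, $\lambda\in\Lambda$, span the space?}

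The question has a long history under other names. By duality, it asks which differences $W^sf(0)$ determine a sequence $f$; integer orders were studied by Agnew \cite{Ag} and Fuchs \cite{F1}. For $p=2$ it asks for the zero sequences of the space of analytic functions on which Kriete and Trutt \cite{KT1,KT2} modelled the Ces\`aro operator. Gallardo-Guti\'errez, Partington and Ross \cite[Section 5]{GPR} point out that these sequences have no complete characterization. Finally, an expansion in Laguerre functions (compare \cite{BP}) turns the case $p=2$ into the M\"untz--Sz\'asz problem on the half-line: when is $\{t^{\lambda-1/2}e^{-t}\}_{\lambda\in\Lambda}$ complete in $L^2(0,\infty)$?

On $(0,1)$ the problem was settled for complex exponents by Sz\'asz \cite{Sz} in 1916: $\{t^{\lambda-1/2}\}$ is complete in $L^2(0,1)$ if and only if $\sum\Real\lambda/(1+|\lambda|^2)=\infty$. On the half-line, Fuchs \cite{F2} proved that for positive exponents with $\lambda_{j+1}-\lambda_j\ge c>0$ completeness is equivalent to
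$$
\int_1^\infty\exp\Big(2\sum_{\lambda_j<r}\frac1{\lambda_j}\Big)\frac{dr}{r^2}=\infty.
$$
Malliavin \cite{Ma} extended this criterion to general weights, and further extensions are found in \cite{Ba,VS,De,Zi}. To our knowledge, every necessary and sufficient condition obtained so far assumes something about the separation, the density or the arguments of the exponents.

We remove all these assumptions. For $y\in\R$ and $\rho>0$ put
$$
H_\Lambda(y,\rho)=2\sum_{\lambda\in\Lambda}\Real\lambda\left(\frac1{\max(1,|\lambda|)^2}-\frac1{\max(\rho,|\lambda-iy|)^2}\right).
$$
Following Beurling and Malliavin \cite{BM}, a sequence of disjoint intervals $(y_n-\rho_n,y_n+\rho_n)$ is called \emph{long} if $\sum\rho_n^2/(1+y_n^2)=\infty$. We prove (Theorems \ref{main} and \ref{powers}) that $\{t^{\lambda-1/2}e^{-t}\}_{\lambda\in\Lambda}$ \emph{is complete in $L^2(0,\infty)$ if and only if either
$$
\sup_{r\ge1}\,\big(H_\Lambda(0,r)-\log r\big)=\infty,
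$$
or there is a long sequence of intervals, with $\rho_n\ge1$, along which}
$$
H_\Lambda(y_n,\rho_n)-\log\rho_n\longrightarrow+\infty.
$$
The same result, with another function in place of the logarithm, holds for a class of weights that includes $\exp(-t^\gamma)$ for every $\gamma>0$. If $\Lambda$ lies in a sector, the criterion reduces to the divergence of $\int_1^\infty e^{H_\Lambda(0,r)}r^{-2}dr$, with no separation needed (Proposition \ref{sector}). In general the intervals cannot be avoided. The sequences
$$
\lambda_j=1+2i\sqrt j\qquad\text{and}\qquad\lambda_j=1+(-1)^j\,2i\sqrt j
$$
have the same real parts and the same moduli, yet the first gives a complete system and the second does not (Example \ref{example}).

Theorem \ref{cesaro} transfers the criterion to $\tau_p^\alpha$, and Corollary \ref{KT} describes the zero sequences of the Kriete--Trutt space. For $p=2$ there is no hypothesis on $\Lambda$. For $p\ne2$, both on the half-line and in sequence spaces, we assume that $\inf\Real\lambda>0$.

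As in \cite{F2,Ma}, the problem is to decide whether a holomorphic function $F\not\equiv0$ with $|F(x+iy)|\le e^{xm(x)}$ can vanish on $\Lambda$. The difficulty is that $F$ may have further zeros and may decay along the imaginary axis. We collect these two effects in a measure $\nu$. Mass of $\nu$ near an interval lowers $|F|$ there, but it raises $|F|$ at all larger scales, and the cost of compensating for this grows exponentially. The proof of Theorem \ref{main} makes this balance precise.

Two of our tools come from potential theory. The passage from the half-plane to $\R^4$ in Section \ref{four} is a classical device, see \cite{Ku}. Lemma \ref{cover} is an elementary form of the quasiadditivity of capacity, in the spirit of \cite{Be,Ai}.

\medskip
\noindent{\bf Notation.} We write $z=x+iy$, $\C_+=\{x>0\}$, $\D=\{|z|<1\}$, $\N_0=\{0,1,\dots\}$, $u_+=\max(u,0)$ and $\la=\max(1,|\lambda|)$. A \emph{sequence} $\Lambda$ in $\C_+$ is a finite or countable family in which repetitions are allowed, and zeros are always counted with multiplicity. We put $I(y,\rho)=(y-\rho,y+\rho)$. A family of disjoint intervals is \emph{short} if it is not long. A system is \emph{complete} if its linear span is dense. The letters $C$ and $c$ denote positive constants that may change from line to line.

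\section{Sums of Carleman type}\label{sums}

\begin{definition}
A \emph{gauge} is a nondecreasing function $m:[0,\infty)\to[0,\infty)$ such that $m(2x)-m(x)$ is bounded.
\end{definition}

We fix a gauge $m$. The basic example is $m(x)=\log(1+x)$. There is a constant $A\ge1$, which keeps this meaning throughout, such that
\begin{equation}\label{gauge}
m(t)\le m(x)+A\big(1+\log^+(t/x)\big),\qquad t\ge0,\ x>0.
\end{equation}
In particular $m(r)=O(\log r)$ as $r\to\infty$, and
\begin{equation}\label{shift}
(x+1)m(x+1)\le xm(x)+C(1+x),\qquad x\ge0.
\end{equation}

For a positive measure $\mu$ on $\overline{\C_+}$ and $r>0$, we define
$$
H_\mu(r)=\int\Big(\frac1{\la^2}-\frac1{r^2}\Big)_+d\mu(\lambda),\qquad
G_\mu(r)=\int\Big(\frac1{\la^2}-\frac1{(r+\la)^2}\Big)d\mu(\lambda).
$$
Both functions are nonnegative and nondecreasing. We call $\mu$ \emph{moderate} if $\int\la^{-3}d\mu<\infty$. The integrand of $G_\mu$ satisfies
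\begin{equation}\label{integrand}
\frac r{\la^2(r+\la)}\le\frac1{\la^2}-\frac1{(r+\la)^2}\le\frac{2r}{\la^3},
\end{equation}
so $G_\mu$ is finite exactly when $\mu$ is moderate. In that case the integral
$$
H_\mu(y,\rho)=\int\Big(\frac1{\la^2}-\frac1{\max(\rho,|\lambda-iy|)^2}\Big)d\mu(\lambda)
$$
converges absolutely and is nondecreasing in $\rho$. We have $H_\mu(0,r)=H_\mu(r)$ for $r\ge1$. Since $\max(\rho,|\lambda-iy|)\le|y|+\rho+\la$,
\begin{equation}\label{upper}
H_\mu(y,\rho)\le G_\mu(|y|+\rho).
\end{equation}
To a sequence $\Lambda$ we attach the measure $\mu_\Lambda=2\sum_{\lambda\in\Lambda}(\Real\lambda)\,\delta_\lambda$, and we write $H_\Lambda$ and $G_\Lambda$ for its functions.

\begin{lemma}\label{average}
Let $\chi(s)=3s^2(1+s)^{-4}$, which is a probability density on $(0,\infty)$. Then
\begin{equation}\label{chi}
\int_0^\infty\frac{\chi(s)\,ds}{\max(sr,d)^2}=\frac1{(r+d)^2},\qquad r>0,\ d\ge0,
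\end{equation}
and $G_\mu(r)=\int_0^\infty H_\mu(sr)\chi(s)\,ds$. Consequently, if $H_\mu-m$ is bounded above, then so is $G_\mu-m$, and $\mu$ is moderate.
\end{lemma}

\begin{proof}
The primitive of $\chi$ is $s^3(1+s)^{-3}$. For $r=1$ the integral in \eqref{chi} is therefore $d(1+d)^{-3}+(1+d)^{-3}$, and the general case follows by scaling. Taking $d=\la$ and integrating against $\mu$ gives the formula for $G_\mu$. The last assertion follows from \eqref{gauge}, because $\int\chi(s)\log^+s\,ds<\infty$.
\end{proof}

The next lemma reverses \eqref{upper}, up to the potential of the nearby mass.

\begin{lemma}\label{lower}
Let $\mu$ be moderate and $r\ge1$. Put $E=G_\mu(2r)-G_\mu(r)$ and $\mathcal A_r=\{r/2<|\lambda|<4r\}$. Then $\mu(\mathcal A_r)\le500\,r^2E$, and for $r\le|y|\le2r$ and $\rho>0$,
$$
H_\mu(y,\rho)\ge G_\mu(r)-400E-\int_{\mathcal A_r}\frac{d\mu(\lambda)}{\max(\rho,|\lambda-iy|)^2}.
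$$
\end{lemma}

\begin{proof}
Write $t=\la$. Since $(r+t)^{-2}-(2r+t)^{-2}\ge2r(2r+t)^{-3}$, we have
$$
\int\frac{r}{(r+t)^3}\,d\mu\le4E.
$$
The integrand is at least $1/(125r^2)$ on $\mathcal A_r$, which gives the first claim. For the second it suffices to check that
$$
\frac1{|\lambda-iy|^2}\le\frac1{(r+t)^2}+\frac{100\,r}{(r+t)^3},\qquad\lambda\notin\mathcal A_r.
$$
If $|\lambda|\le r/2$, then $t\le r$ and the left side is at most $4/r^2\le32r(r+t)^{-3}$. If $|\lambda|\ge4r$, the left side is at most $(t-2r)^{-2}$, and
$$
(t-2r)^{-2}-(t+r)^{-2}\le6r(t-2r)^{-3}\le48\,r\,t^{-3}\le100\,r(r+t)^{-3}.\qedhere
$$
\end{proof}

We say that $\Lambda$ satisfies \emph{Carleman's condition} if
\begin{equation}\label{carleman}
\sup_{r\ge1}\,\big(H_\Lambda(r)-m(r)\big)<\infty.
\end{equation}
For such a sequence, an interval $I(y,\rho)$ is called \emph{$a$-heavy} if $\rho\ge1$ and $H_\Lambda(y,\rho)>m(\rho)+a$.

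\begin{lemma}\label{heavy}
Suppose that $\Lambda$ satisfies \eqref{carleman}.
\begin{itemize}
\item[(i)] Given $\varepsilon>0$, for all sufficiently large $a$ every $a$-heavy interval $I(y,\rho)$ satisfies $1\le\rho\le\varepsilon|y|$.
\item[(ii)] There is no long sequence of disjoint intervals with $\rho_n\ge1$ and $H_\Lambda(y_n,\rho_n)-m(\rho_n)\to+\infty$ if and only if, for all sufficiently large $a$, every disjoint family of $a$-heavy intervals is short.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{upper}, Lemma \ref{average} and \eqref{gauge}, an $a$-heavy interval satisfies $a<C+A\log(1+|y|/\rho)$.

(ii) The second property clearly implies the first. If the second fails, there are $a_k\to\infty$ and finite disjoint families $\mathcal F_k$ of $a_k$-heavy intervals with $\sum_{\mathcal F_k}\rho^2/(1+y^2)\ge1$. By (i), we can choose $a_k$ so large that the intervals of $\mathcal F_k$ miss those of $\mathcal F_1,\dots,\mathcal F_{k-1}$. The union of these families contradicts the first property.
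\end{proof}

\section{A covering lemma}

\begin{lemma}\label{cover}
Let $I(y_n,\rho_n)$, $1\le n\le N$, be disjoint intervals, let $T\ge1$, and let $\nu$ be a positive measure on $\overline{\C_+}$ of finite total mass $\|\nu\|$. If
$$
\int\frac{d\nu(\lambda)}{\max(T\rho_n,|\lambda-iy_n|)^2}\ge1\qquad\text{for every }n,
$$
then $\sum_n\rho_n^2\le324\,\|\nu\|/T$.
\end{lemma}

\begin{proof}
First let $T=1$, and order the intervals so that $\rho_1\ge\rho_2\ge\cdots$. Let $t\in\R$ and $d>0$. If $\rho_n\le d$ and $s\in I(y_n,\rho_n)$, then $\max(d,|t-s|)\le2\max(d,|t-y_n|)$. Hence, by disjointness,
\begin{equation}\label{small}
\sum_{\rho_n\le d}\frac{\rho_n^2}{\max(d,|t-y_n|)^2}\le2d\int_\R\frac{ds}{\max(d,|t-s|)^2}=8.
\end{equation}
Put $q_n(t)=\rho_n^2/\max(\rho_n,|t-y_n|)^2$. We define a set $S$ of indices recursively: $n\in S$ if and only if $\sum_{j\in S,\,j<n}q_j(y_n)\le1$. By \eqref{small},
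$$
\sum_{n\notin S}\rho_n^2\le\sum_{n\notin S}\rho_n^2\sum_{j\in S,\,j<n}q_j(y_n)
\le\sum_{j\in S}\rho_j^2\sum_{n>j}\frac{\rho_n^2}{\max(\rho_j,|y_j-y_n|)^2}\le8\sum_{j\in S}\rho_j^2.
$$

We claim that $\sum_{j\in S}q_j(t)\le12$ for every $t\in\R$. Put $d_j=\max(\rho_j,|t-y_j|)$ and choose $n\in S$ with $d_n$ minimal. For $j\in S$ with $j<n$ we have $|y_n-y_j|\le2d_j$, so $q_j(t)\le4q_j(y_n)$. These terms add up to at most $4$. For $j\in S$ with $j\ge n$ we have $\rho_j\le d_n$ and $d_j\ge\max(d_n,|t-y_j|)$. These terms add up to at most $8$, by \eqref{small}. This proves the claim. Since $|\lambda-iy_j|\ge|\Imag\lambda-y_j|$, the hypothesis now gives
$$
\sum_n\rho_n^2\le9\sum_{j\in S}\rho_j^2\le9\int\sum_{j\in S}q_j(\Imag\lambda)\,d\nu(\lambda)\le108\,\|\nu\|.
$$

For general $T$, Vitali's covering lemma gives a set $J$ of indices such that the intervals $I(y_j,T\rho_j)$, $j\in J$, are disjoint, and every $I(y_n,\rho_n)$ lies in some $I(y_j,3T\rho_j)$ with $j\in J$ and $\rho_n\le\rho_j$. Thus $\sum_n\rho_n^2\le3T\sum_{j\in J}\rho_j^2$. The first case gives $T^2\sum_{j\in J}\rho_j^2\le108\|\nu\|$.
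\end{proof}

\section{Carleman's formula and canonical products}\label{four}

We write the points of $\R^4$ as $X=(X',X_4)$ with $X'\in\R^3$, and put $z(X)=|X'|+iX_4\in\overline{\C_+}$. For a positive measure $\sigma$ on $\R^4$ whose image $\mu$ under this map is moderate, the function
$$
U_\sigma(X)=\int\Big(\frac1{\max(1,|Y|)^2}-\frac1{|X-Y|^2}\Big)d\sigma(Y)
$$
is subharmonic, $\Delta U_\sigma=4\pi^2\sigma$, and $U_\sigma(X)\le G_\mu(|X|)$. By Newton's theorem, the mean of $|X-Y|^{-2}$ over the sphere $|X-P|=\rho$ is $\max(\rho,|Y-P|)^{-2}$. Therefore
\begin{equation}\label{newton}
\text{the mean of $U_\sigma$ over the sphere $|X-(0,y)|=\rho$ is $H_\mu(y,\rho)$.}
\end{equation}

\begin{lemma}\label{formula}
Let $F\not\equiv0$ be holomorphic on $\C_+$, vanish on $\Lambda$ and satisfy $|F(z)|\le e^{xm(x)}$. Then $\mu_\Lambda$ is moderate, and there are a moderate positive measure $\nu$ and a constant $b$ such that
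\begin{equation}\label{twosums}
H_\Lambda(y,\rho)+H_\nu(y,\rho)\le m(\rho)+b,\qquad y\in\R,\ \rho>0.
\end{equation}
\end{lemma}

\begin{proof}
Put $U(X)=|X'|^{-1}\log|F(z(X))|$ for $X'\ne0$. The Laplacian of $\R^4$ acts on functions of $z(X)$ as $\partial_x^2+2x^{-1}\partial_x+\partial_y^2$, so
$$
\Delta U=x^{-1}(\partial_x^2+\partial_y^2)\log|F|.
$$
Thus $U$ is subharmonic off the line $X'=0$, and $U\le m(|X'|)$. That line is a closed polar set, so $U$ extends to a subharmonic function on $\R^4$, see \cite[Theorem 5.2.1]{AG}. Let $\sigma=\Delta U/4\pi^2$, and let $\mu$ be the image of $\sigma$ on $\overline{\C_+}$. The volume element is $4\pi x^2\,dx\,dy$, so a simple zero $\lambda$ of $F$ contributes to $\mu$ the mass
$$
\frac1{4\pi^2}\cdot\frac{2\pi}{\Real\lambda}\cdot4\pi(\Real\lambda)^2=2\Real\lambda.
$$
Hence $\nu=\mu-\mu_\Lambda$ is positive.

By the local Riesz decomposition and Newton's theorem, the means of $U$ over the spheres $|X|=r\ge1$ and $|X|=1$ differ by $H_\mu(r)$. So $H_\mu\le m+C$. By Lemma \ref{average}, $\mu$ is moderate and $G_\mu\le m+C$. It follows that $U=U_\sigma+V$ with $V$ harmonic on $\R^4$.

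On the sphere $|X|=r\ge2$ both $U$ and $U_\sigma$ are at most $C\log r$, and their means are bounded below. Therefore the mean of $|V|$ is $O(\log r)$, and $V$ is constant. The mean of $U$ over a sphere of radius $\rho$ centred on the line $X'=0$ is at most $m(\rho)$. Now \eqref{newton} gives \eqref{twosums}.
\end{proof}

If $\mu_\Lambda$ is moderate, we define the canonical product
$$
\Theta(z)=\prod_{|\lambda|<1}\frac{z-\lambda}{z+\bar\lambda}\,e^{2z\Real\lambda}
\prod_{|\lambda|\ge1}\frac{1-z/\lambda}{1+z/\bar\lambda}\,e^{2z\Real\lambda/|\lambda|^2}.
$$
For positive exponents this is the product used by Fuchs. On compact subsets of $\C_+$ the factors are $1+O(\Real\lambda/\la^3)$; for large $\lambda$ this follows from $|\lambda^{-j}-(-\bar\lambda)^{-j}|\le2j\Real\lambda/|\lambda|^{j+1}$. So $\Theta$ is holomorphic on $\C_+$ with zero sequence $\Lambda$.

\begin{lemma}\label{product}
Let $\mu_\Lambda$ be moderate. For $z\in\C_+$,
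\begin{equation}\label{pointwise}
\int\Big(\frac1{\la^2}-\frac1{|z-\lambda|^2}\Big)d\mu_\Lambda\le\frac{\log|\Theta(z)|}x\le\int_0^\infty H_\Lambda(y,sx)\chi(s)\,ds.
\end{equation}
Moreover, for $y\in\R$ and $\rho>0$,
\begin{equation}\label{mean}
H_\Lambda(y,\rho)=\frac2{\pi\rho}\int_{-\pi/2}^{\pi/2}\log|\Theta(iy+\rho e^{i\phi})|\cos\phi\,d\phi.
\end{equation}
\end{lemma}

\begin{proof}
We have $x^{-1}\log|\Theta(z)|=\int(\la^{-2}-K(z,\lambda))\,d\mu_\Lambda$, where
$$
K(z,\lambda)=\frac1{4x\Real\lambda}\log\frac{|z+\bar\lambda|^2}{|z-\lambda|^2}
=\frac12\int_{-1}^1\frac{du}{x^2+(\Real\lambda)^2-2ux\Real\lambda+(y-\Imag\lambda)^2}.
$$
The last integral lies between $|z+\bar\lambda|^{-2}$ and $|z-\lambda|^{-2}$. Since $|z+\bar\lambda|\le x+|\lambda-iy|$, \eqref{pointwise} follows from \eqref{chi}.

The same integral shows that $K(z(X),\lambda)$ is the mean of $|X-Y|^{-2}$ over the two-dimensional sphere $\{Y:z(Y)=\lambda\}$. Hence $x^{-1}\log|\Theta(z(X))|=U_\sigma(X)$, where $\sigma$ spreads the mass $2\Real\lambda$ uniformly over each of these spheres. The normalized measure of a sphere in $\R^4$ projects to $\frac2\pi\cos^2\phi\,d\phi$, so \eqref{mean} is \eqref{newton}.
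\end{proof}

\section{Zero sequences in the half-plane}

We can now prove the main result.

\begin{theorem}\label{main}
Let $m$ be a gauge and let $\Lambda$ be any sequence in $\C_+$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] There is a holomorphic function $F\not\equiv0$ on $\C_+$ which vanishes on $\Lambda$ and satisfies $|F(z)|\le e^{xm(x)}$.
\item[(ii)] There is such a function whose zero sequence is exactly $\Lambda$.
\item[(iii)] The sequence $\Lambda$ satisfies Carleman's condition \eqref{carleman}, and there is no long sequence of disjoint intervals $I(y_n,\rho_n)$, $\rho_n\ge1$, such that $H_\Lambda(y_n,\rho_n)-m(\rho_n)\to+\infty$.
\item[(iv)] We have $\sum\Real\lambda/\la^3<\infty$ and, for some $a\ge0$,
$$
\int_\R\frac{\Phi(y)}{1+y^2}\,dy<\infty,\quad\text{where}\quad\Phi(y)=\sup_{x>0}\big(\log|\Theta(x+iy)|-xm(x)-ax\big)_+.
$$
\end{itemize}
\end{theorem}

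\begin{proof}
It is clear that (ii) implies (i).

\smallskip
(i) $\Rightarrow$ (iii). Take $\nu$ and $b$ from Lemma \ref{formula}, and write $g=G_\nu$. Putting $y=0$ in \eqref{twosums} we obtain \eqref{carleman} and, by Lemma \ref{average},
$$
G_\Lambda(r)+g(r)\le m(r)+b_1,\qquad r>0,
$$
for some constant $b_1$. Fix $a\ge\max(2A+b_1,\,A+b+401)$, and let $I(y_n,\rho_n)$ be disjoint $a$-heavy intervals. By Lemma \ref{heavy} it suffices to show that they form a short family.

By \eqref{upper} and \eqref{gauge},
$$
m(\rho_n)+a<G_\Lambda(|y_n|+\rho_n)\le m(\rho_n)+A+A\log\Big(1+\frac{|y_n|}{\rho_n}\Big)+b_1-g(|y_n|).
$$
Hence $1+|y_n|/\rho_n\ge2e^{g(|y_n|)/A}$, and so
\begin{equation}\label{radius}
1\le\rho_n\le|y_n|\,e^{-g(|y_n|)/A}.
\end{equation}
For $k\in\N_0$ put $r=2^k$ and
$$
g_k=g(2^k),\qquad E_k=g_{k+1}-g_k,\qquad T_k=e^{g_k/A},\qquad\Sigma_k=\frac1{r^2}\sum_{r\le|y_n|<2r}\rho_n^2.
$$
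The finitely many intervals counted in $\Sigma_k$ lie in $(-4r,4r)$ and have radius at most $2r/T_k$. Therefore $\Sigma_k\le8/T_k$.

Suppose now that $E_k\le1$, and let $r\le|y_n|<2r$. We use \eqref{twosums} on the enlarged interval $I(y_n,T_k\rho_n)$. Since $H_\Lambda$ is monotone in the radius, \eqref{gauge} gives
$$
H_\nu(y_n,T_k\rho_n)\le m(T_k\rho_n)+b-H_\Lambda(y_n,\rho_n)\le g_k+A+b-a.
$$
Comparing this with Lemma \ref{lower}, we find
$$
\int_{\mathcal A_r}\frac{d\nu(\lambda)}{\max(T_k\rho_n,|\lambda-iy_n|)^2}\ge a-A-b-400\ge1.
$$
Lemmas \ref{cover} and \ref{lower} now give $\Sigma_k\le324\,\nu(\mathcal A_r)/(r^2T_k)\le CE_k/T_k$.

In all cases, then,
$$
\Sigma_k\le Ce^{-g_k/A}\min(1,E_k)\le C\big(e^{-g_k/A}-e^{-g_{k+1}/A}\big).
$$
The right side telescopes, so $\sum_k\Sigma_k<\infty$ and the family is short.

\smallskip
(iii) $\Rightarrow$ (ii) and (iv). By Lemma \ref{average}, $\mu_\Lambda$ is moderate. By Lemma \ref{heavy} we can fix $a\ge0$ such that all $a$-heavy intervals satisfy $\rho\le|y|/20$ and all disjoint families of them are short. Let $R(y)$ be the supremum of the radii of the $a$-heavy intervals centred at $y$, with $R(y)=1$ if there are none. By monotonicity,
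$$
H_\Lambda(y,\rho)\le m\big(\max(\rho,2R(y))\big)+a,\qquad\rho>0.
$$
We insert this in \eqref{pointwise} and use \eqref{gauge}. For some $a'\ge0$ we get
$$
x^{-1}\log|\Theta(z)|\le m(x)+a'+A\log^+\big(R(y)/x\big).
$$
Consequently
\begin{equation}\label{excess}
\log|\Theta(z)|\le xm(x)+a'x+A\,R(y)\,\mathbf 1_{\{x<R(y)\}}.
\end{equation}

For each $k$ we apply Vitali's lemma to the $a$-heavy intervals with $2^k\le|y|<2^{k+1}$. It gives a disjoint subfamily such that each of these intervals meets a selected one of at least half its radius. Let $I(y_n,\rho_n)$ be all the selected intervals. Those with $k$ even are disjoint, and so are those with $k$ odd. Hence $\sum\rho_n^2/y_n^2<\infty$. As $4\rho_n\le|y_n|/5$, the function
$$
v=\sum_n\rho_n\mathbf 1_{I(y_n,4\rho_n)}
$$
is integrable against $dy/(1+y^2)$.

If $R(y)>1$, there is an $a$-heavy interval centred at $y$ with radius greater than $R(y)/2$. So there is an $n$ with $R(y)\le4\rho_n$ and $|y-y_n|<3\rho_n$, and then $v\ge\rho_n$ on $I(y,\rho_n)$. In particular $R\le1+4v$ everywhere, and \eqref{excess} proves (iv).

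Let $P$ be a holomorphic function on $\{x>-1\}$ with
$$
\Real P(z)=\frac1\pi\int_\R\frac{(x+1)\,v(t)}{(x+1)^2+(y-t)^2}\,dt\ge0.
$$
If $R(y)>1$ and $0<x<R(y)$, then $x+1\le5\rho_n$ for the index $n$ above. Thus $\Real P(z)\ge\frac2\pi\rho_n\arctan\frac15\ge R(y)/40$. By \eqref{excess}, the function
\begin{equation}\label{F}
F(z)=\Theta(z)\exp\big(-a'z-A-40A\,P(z)\big)
\end{equation}
has the properties required in (ii).

\smallskip
(iv) $\Rightarrow$ (iii). By \eqref{mean} and the substitution $t=y+\rho\sin\phi$,
$$
H_\Lambda(y,\rho)\le m(\rho)+a+\frac2{\pi\rho^2}\int_{I(y,\rho)}\Phi(t)\,dt.
$$
For $y=0$ this gives \eqref{carleman}. It also shows that $\rho^2\le\int_{I(y,\rho)}\Phi$ for every $(a+1)$-heavy interval. In a disjoint family, all intervals but at most one satisfy $\rho\le|y|$, and on these $1+t^2\le4(1+y^2)$. So every disjoint family of $(a+1)$-heavy intervals is short.
\end{proof}

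\begin{definition}
A sequence that satisfies the conditions of Theorem \ref{main} is called an \emph{$m$-zero sequence}. If $m(x)=\log(1+x)$, we call it a \emph{$\log$-zero sequence}.
\end{definition}

Condition (iii) shows that this notion does not change when $m$ is altered by a bounded function. For $m=0$ it is the Blaschke condition. In a sector the criterion takes the form found by Fuchs and Malliavin for separated positive sequences.

\begin{proposition}\label{sector}
Consider the following condition: there are a constant $a\ge0$ and a nondecreasing function $\Psi:(0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{fuchs}
H_\Lambda(r)\le m(\Psi(r))+a\quad(r>0),\qquad\int_1^\infty\frac{\Psi(r)}{r^2}\,dr<\infty.
\end{equation}
It implies that $\Lambda$ is an $m$-zero sequence. The converse holds if $\sup_\Lambda|\arg\lambda|<\pi/2$. For $m(x)=\gamma^{-1}\log(1+x)$, $\gamma>0$, the condition means that $\int_1^\infty e^{\gamma H_\Lambda(r)}r^{-2}dr<\infty$.
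\end{proposition}

\begin{proof}
The last assertion is immediate. Assume \eqref{fuchs}. Then $\Psi(r)=O(r)$, which gives \eqref{carleman}. Put
$$
\Psi_1(r)=\Big(\int_0^\infty\Psi(sr)^{1/2}\chi(s)\,ds\Big)^2.
$$
We have $\int_1^\infty\Psi(sr)r^{-2}dr\le C(1+s)$ and $\int(1+s)^{1/2}\chi(s)\,ds<\infty$. By Minkowski's inequality, $\int_1^\infty\Psi_1(r)r^{-2}dr<\infty$. By Lemma \ref{average}, \eqref{gauge} and the inequality $\log^+u\le2\sqrt u$,
$$
G_\Lambda(r)\le m(\Psi_1(r))+a+3A.
$$
Thus, for large $a'$, every $a'$-heavy interval satisfies $\rho\le|y|$ and, by \eqref{upper}, $\rho\le\Psi_1(2|y|)$. In a disjoint family, the intervals with $2^k\le|y|<2^{k+1}$ therefore contribute at most $4\cdot2^{-k}\Psi_1(2^{k+2})$ to $\sum\rho^2/y^2$. These bounds are summable, so Theorem \ref{main}(iii) holds.

Conversely, let $\Lambda$ be an $m$-zero sequence in a sector, so that $|\lambda-iy|\ge c|y|$ on $\Lambda$. Put $G_k=G_\Lambda(2^k)$ and $E_k=G_{k+1}-G_k$. By Lemma \ref{lower} there is a constant $B$ such that
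$$
H_\Lambda(y,\rho)\ge G_k-BE_k,\qquad2^k\le|y|\le2^{k+1},\ \rho>0.
$$
Choose $a$ so large that all disjoint families of $a$-heavy intervals are short and $G_\Lambda\le m+a-2A$. Put $a_1=a+3AB$. Let $\sigma_k$ be the largest number in $\{2,4,8,\dots\}$ with $m(\sigma_k)<G_k-a_1$, and let $\sigma_k=1$ if there is none. Then $(\sigma_k)$ is nondecreasing and $G_k\le m(2\sigma_k)+a_1$. By \eqref{gauge}, $\sigma_k<2^{k-1}$ whenever $\sigma_k>1$.

We show that the numbers $b_k=2^{-k}\sigma_k\le1$ are summable. Only indices with $\sigma_k>1$ matter. If $E_k\le3A$, then $(2^k,2^{k+1})$ splits into $a$-heavy intervals of radius $\sigma_k$, which contribute at least $b_k/10$ to $\sum\rho^2/(1+y^2)$. So the sum of $b_k$ over these indices is finite. If $E_k>3A$, then $m(4\sigma_k)\le m(\sigma_k)+3A<G_{k+1}-a_1$, and so $b_{k+1}\ge2b_k$. A run of consecutive indices of this second kind is therefore finite. It is followed by an index $j$ of the first kind, and its terms add up to at most $b_j$. Hence $\sum b_k<\infty$.

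Since $H_\Lambda\le G_\Lambda$, \eqref{fuchs} holds with the constant $a_1$, taking $\Psi(r)=2\sigma_{k+1}$ for $2^k\le r<2^{k+1}$ and $\Psi=1$ on $(0,1)$.
\end{proof}

For $p\ne2$ we need to know that the behaviour of $F$ near the imaginary axis is immaterial when $\Lambda$ stays away from it.

\begin{proposition}\label{away}
Suppose that $\inf_\Lambda\Real\lambda>0$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] There is a holomorphic $F\not\equiv0$ on $\C_+$ which vanishes on $\Lambda$ and satisfies, for some $C$ and $N$,
$$
|F(z)|\le C(1+|z|)^N(1+1/x)^Ne^{xm(x)+Cx}.
$$
\item[(b)] $\Lambda$ is an $m$-zero sequence.
\item[(c)] There is a holomorphic $F$ on $\C_+$ with zero sequence $\Lambda$ such that, for some $C$ and $N$,
$$
|F(z)|+|F'(z)|\le C(1+|z|)^Ne^{xm(x)+Cx}.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Fix $0<\delta\le1$ with $\Real\lambda\ge\delta$ on $\Lambda$. It is clear that (c) implies (a).

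(b) $\Rightarrow$ (c). The product $\Theta$ is holomorphic for $x>-\delta$, and $|\Theta(-\bar z)|=1/|\Theta(z)|$ for $|x|<\delta$. Let $0<x\le\delta/2$ and $r=1+|z|$. We split the first integral in \eqref{pointwise} at $|\lambda|=2r$ and use \eqref{integrand}:
$$
-\frac{\log|\Theta(z)|}x\le\frac4{\delta^2}\,\mu_\Lambda\{|\lambda|\le2r\}+Cr\int_{|\lambda|>2r}\frac{d\mu_\Lambda}{|\lambda|^3}\le Cr^2G_\Lambda(r)\le Cr^2\log(1+r).
$$
By reflection, the function \eqref{F} is holomorphic on
$$
\Omega_\delta=\big\{z:\ x>-\tfrac\delta2(1+|z|)^{-2}\big\}
$$
and satisfies there, for some $N$,
\begin{equation}\label{wider}
|F(z)|\le C(1+|z|)^Ne^{x_+m(x_+)}.
\end{equation}
For $z\in\C_+$, the disc with centre $z$ and radius $\frac\delta8(1+|z|)^{-2}$ lies in $\Omega_\delta$. Cauchy's estimate and \eqref{shift} give (c).

(a) $\Rightarrow$ (b). Put $\varepsilon=\delta/100$ and $\psi(z)=z+\varepsilon/(1+z)$. On $\C_+$ we have $\varepsilon|1+z|^{-2}\le\Real\psi(z)\le x+\varepsilon$. By \eqref{shift}, for suitable constants the function
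$$
F_1(z)=c\,e^{-Cz}(1+z)^{-3N}F(\psi(z))
$$
is bounded by $e^{xm(x)}$.

For $\zeta\in\C_+$, the contraction principle shows that the equation $\psi(z)=\zeta$ has a unique solution $z=\varphi(\zeta)$ with $|z-\zeta|\le2\varepsilon$, and $\varphi$ is holomorphic. The sequence $\Lambda'=\varphi(\Lambda)$ lies in $\{x\ge\delta/2\}$, and $F_1$ vanishes on it. So $\Lambda'$ is an $m$-zero sequence. By the previous step there is $F_2\not\equiv0$ which vanishes on $\Lambda'$ and satisfies \eqref{wider} on $\Omega_{\delta/2}$, with some exponent $N'$.

If $z=\varphi(\zeta)$, then $x=\Real\zeta-\varepsilon(1+x)|1+z|^{-2}\le\Real\zeta$. If moreover $x\le0$, then $x>-\varepsilon|1+z|^{-2}\ge-25\varepsilon(1+|z|)^{-2}$. Thus $\varphi(\C_+)\subset\Omega_{\delta/2}$, and a small multiple of $(1+\zeta)^{-N'}F_2(\varphi(\zeta))$ satisfies Theorem \ref{main}(i) for $\Lambda$.
\end{proof}

\section{Completeness of powers on the half-line}\label{half}

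We consider weights $w=e^{-\omega}$, where $\omega:(0,\infty)\to[0,\infty)$ is not identically zero and
\begin{equation}\label{weight}
\omega=0\text{ on }(0,1],\qquad\omega(e^s)\text{ is convex},\qquad\omega(Kt)\ge2\omega(t)\quad(t>0)
\end{equation}
for some $K>1$. Then $\omega(t)\ge ct^c$ for large $t$. Put
$$
M(x)=\sup_{t>0}\big(x\log t-\omega(t)\big),\qquad m_w(x)=M(x)/x,\qquad m_w(0)=m_w(0+).
$$
The function $M$ is finite, nonnegative and convex on $[0,\infty)$, with $M(0)=0$. Replacing $t$ by $Kt$ shows that $M(2x)\le2M(x)+2x\log K$. Hence $m_w$ is a gauge. By Legendre duality,
\begin{equation}\label{legendre}
\inf_{x>0}e^{M(x)}t^{-x}=w(t).
\end{equation}

Multiplying $w$ by a function bounded above and away from zero does not affect completeness. So the results below apply to $\exp(-bt^\gamma)$ for all $b,\gamma>0$, by taking $\omega(t)=b(t^\gamma-1)_+$. In this case $m_w(x)=\gamma^{-1}\log(1+x)+O(1)$.

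\begin{lemma}\label{mellin}
Let $\Lambda$ be an $m_w$-zero sequence. There is $h\in C^2(0,\infty)$ such that $\eta(t)=|h(t)|+t|h'(t)|+t^2|h''(t)|$ satisfies
$$
\eta\le Cw^2,\qquad\int_0^1\eta(t)^2\,\frac{dt}t<\infty,
$$
and the zero sequence of $\int_0^\infty h(t)t^{z-1}dt$ in $\C_+$ is $\Lambda$. If $\inf_\Lambda\Real\lambda>0$, we may also require that $\int_0^1\eta(t)\,dt/t<\infty$.
\end{lemma}

\begin{proof}
Take $F$ from Theorem \ref{main}(ii), or from Proposition \ref{away}(c) in the second case. After multiplication by $e^{-Cz}(1+z)^{-N}$ with large $C$ and $N$, we may assume that
$$
|F(z)|\le C|1+z|^{-4}K^{-x}e^{M(x)},
$$
and that the same bound holds for $F'$ in the second case. By Cauchy's theorem,
$$
h(t)=\frac1{2\pi}\int_\R F(x+iy)\,t^{-x-iy}\,dy
$$
does not depend on $x>0$. Differentiating under the integral gives $\eta(t)\le Ce^{M(x)}(Kt)^{-x}$ for every $x>0$. By \eqref{legendre} and \eqref{weight}, $\eta(t)\le Cw(Kt)\le Cw(t)^2$.

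By Fourier inversion, the Mellin transform of $(t\,d/dt)^jh$ is $(-z)^jF(z)$ for $j=0,1,2$. Plancherel's theorem on the line $\Real z=x$, followed by $x\to0$, gives $\eta\in L^2(dt/t)$. In the second case the same argument applies to the derivatives of $(-z)^jF(z)$, and it gives $\eta\log t\in L^2(dt/t)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{theorem}\label{powers}
Let $w=e^{-\omega}$ with $\omega$ as in \eqref{weight}, let $1\le p<\infty$, and let $\Lambda$ be a sequence in $\C_+$. If $p\ne2$, assume that $\inf_\Lambda\Real\lambda>0$. Then the system
$$
t^{\lambda-1/p}(\log t)^jw(t),\qquad\lambda\in\Lambda,\quad0\le j<\text{multiplicity of }\lambda,
$$
is incomplete in $L^p(0,\infty)$ if and only if $\Lambda$ is an $m_w$-zero sequence. In that case its closed span does not contain $t^{z-1/p}w(t)$ for any $z\in\C_+\setminus\Lambda$.
\end{theorem}

\begin{proof}
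Let $1/p+1/q=1$. For $f\in L^q(0,\infty)$ the function
$$
F_f(z)=\int_0^\infty f(t)w(t)t^{z-1/p}\,dt
$$
is holomorphic on $\C_+$, and it vanishes identically only if $f=0$. The function $f$ annihilates the system exactly when $F_f$ vanishes on $\Lambda$.

Suppose that this happens for some $f\ne0$. Write $F_f=F_0+F_1$, splitting the integral at $t=1$. H\"older's inequality and \eqref{shift} give
$$
|F_0(z)|\le Cx^{-1/p},\qquad|F_1(z)|\le Ce^{M(x+1)}\le Ce^{M(x)+Cx}.
$$
If $p\ne2$, we apply Proposition \ref{away}. If $p=2$, then $F_0$ belongs to the Hardy space $H^2(\C_+)$. Let $O$ be the outer function with boundary modulus $\min(1,1/|F_0|)$. Then $O$ and $OF_0$ are bounded, so $c\,e^{-Cz}O(z)F_f(z)$ satisfies Theorem \ref{main}(i) for suitable constants.

Conversely, let $\Lambda$ be an $m_w$-zero sequence, and take $h$ from Lemma \ref{mellin}. Put $f(t)=h(t)t^{-1/q}/w(t)$. On $(1,\infty)$ we have $|f|\le Cw$. On $(0,1)$ the function $h$ is bounded and lies in $L^2(dt/t)$, and also in $L^1(dt/t)$ if $p\ne2$. Hence $f\in L^q$. Finally, $F_f$ is the Mellin transform of $h$, whose zero sequence is exactly $\Lambda$.
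\end{proof}

\begin{remark}
For a separated positive sequence we have $\sum_{\lambda<r}\lambda=O(r^2)$, so $H_\Lambda(r)=2\sum_{\lambda<r}1/\lambda+O(1)$. For $w=e^{-t}$, Theorem \ref{powers} and Proposition \ref{sector} then reduce to the theorem of Fuchs.
\end{remark}

\section{Ces\`aro numbers in Sobolev-Lebesgue sequence spaces}

Let $1\le p<\infty$ and $1/p+1/q=1$, and write $\theta=1/q\in[0,1)$. For $\alpha>0$, the space $\tau_p^\alpha$ consists of the sequences $f$ on $\N_0$ that tend to zero and have finite norm $\|k^{\alpha+1}W^\alpha f\|_p$. We use two facts from \cite[Theorems 5.2 and 7.2]{AM}. First, $\mathcal C_\alpha^*g=W^{-\alpha}(g/k^{\alpha+1})$ is an isometry from $\ell^p$ onto $\tau_p^\alpha$. Second, $\mathcal C_\beta^*$ is bounded on $\ell^p$ for $\Real\beta>0$, and
$$
\mathcal C_\beta^*f(n)=\beta\int_0^\infty(1-e^{-t})^{\beta-1}e^{-t(n+1)}\sum_{j=n}^\infty\binom jn(1-e^{-t})^{j-n}f(j)\,dt.
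$$
For $f=k^\gamma$ the inner sum equals $e^{t(\gamma+n)}k^\gamma(n)$. Therefore
\begin{equation}\label{eigen}
\mathcal C_\beta^*k^{\theta-z}=\frac{\Gamma(\beta+1)\Gamma(z+1/p)}{\Gamma(\beta+z+1/p)}\,k^{\theta-z},\qquad z\in\C_+.
\end{equation}

For a sequence $\Lambda$ in $\C_+$, let $\mathcal K_p(\Lambda)$ be the system of root vectors
$$
\frac{\partial^j}{\partial z^j}k^{\theta-z}\Big|_{z=\lambda},\qquad\lambda\in\Lambda,\quad0\le j<\text{multiplicity of }\lambda.
$$
When $p=1$ all these sequences have sum zero, and we add to the system the remaining eigenvector $k^0=(1,0,0,\dots)$.

\begin{theorem}\label{cesaro}
Let $\alpha\ge0$ and $1\le p<\infty$, and let $\Lambda$ be a sequence in $\C_+$. If $p\ne2$, assume that $\inf_\Lambda\Real\lambda>0$. Then $\mathcal K_p(\Lambda)$ is incomplete in $\tau_p^\alpha$ if and only if $\Lambda$ is a $\log$-zero sequence. In that case there is $f\in\ell^q$ such that the zero sequence of $z\mapsto W^{z-\theta}f(0)$ in $\C_+$ is exactly $\Lambda$.
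\end{theorem}

\begin{proof}
We write $s=z-\theta$ and $\sigma=\Real s$. The Laguerre polynomials $L_n$ form an orthonormal basis of $L^2((0,\infty),e^{-t}dt)$. They satisfy $|L_n(t)|\le e^{t/2}$ for $t\ge0$, and
\begin{equation}\label{laguerre}
nL_n=-tL_n''-(1-t)L_n',\qquad\int_0^\infty t^se^{-t}L_n(t)\,dt=\Gamma(s+1)k^{-s}(n),\quad\sigma>-1.
\end{equation}
See \cite[Sections 5.1 and 7.21]{Sze}; the integral follows from the generating function of the $L_n$.

\smallskip
\emph{Step 1: the norm of $k^{-s}$.} We claim that
\begin{equation}\label{norm}
|\Gamma(s+1)|\,\|k^{-s}\|_p\le C(1+|z|)^3(1+1/x)\,e^{x\log(1+x)+Cx},\qquad z\in\C_+.
\end{equation}
If $\sigma\le1$ and $n\ge2$, Stirling's formula and $|\Gamma(n-s)|\le\Gamma(n-\sigma)$ give
$$
|\Gamma(s+1)k^{-s}(n)|=\Big|\frac{\Gamma(s+1)}{\Gamma(-s)}\Big|\frac{|\Gamma(n-s)|}{n!}\le C(1+|z|)^3n^{-x-1/p}.
$$
The terms with $n=0,1$ are bounded, so \eqref{norm} holds in this range. If $\sigma\ge1$, we use the identity $nk^{-s}(n)=-s\,k^{1-s}(n-1)$. By \eqref{laguerre} and Parseval's formula, $|\Gamma(s)|^2\|k^{1-s}\|_2^2=\Gamma(2\sigma-1)$. The Cauchy--Schwarz inequality then gives
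$$
|\Gamma(s+1)|\,\|k^{-s}\|_1\le\Gamma(\sigma+1)+C|s|^2\,\Gamma(2\sigma-1)^{1/2},
$$
and \eqref{norm} follows. In particular $z\mapsto k^{\theta-z}$ is holomorphic with values in $\ell^p$.

\smallskip
\emph{Step 2: reductions.} For $\alpha>0$ the eigenvalues of $\mathcal C_\alpha^*$ in \eqref{eigen} do not vanish, and $\mathcal C_\alpha^*k^0=k^0$. Differentiating \eqref{eigen}, we see that $\mathcal C_\alpha^*$ maps the linear span of $\mathcal K_p(\Lambda)$ onto itself. Since it is an isometry from $\ell^p$ onto $\tau_p^\alpha$, we may assume that $\alpha=0$.

If $p=2$, \eqref{laguerre} shows that the Laguerre coefficients of $t^{z-1/2}e^{-t/2}$ are $\Gamma(z+1/2)k^{1/2-z}(n)$. In this case the result is Theorem \ref{powers} for the weight $e^{-t/2}$. From now on we assume that $\inf_\Lambda\Real\lambda>0$.

\smallskip
\emph{Step 3: necessity.} Let $f\in\ell^q$, $f\ne0$, annihilate $\mathcal K_p(\Lambda)$. Then
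$$
F(z)=\Gamma(s+1)\sum_{n=0}^\infty f(n)k^{-s}(n)=\Gamma(s+1)\,W^sf(0)
$$
vanishes on $\Lambda$. If $F$ were identically zero, then $W^jf(0)=0$ for all $j\in\N_0$; for $p=1$ and $j=0$ we use that $k^0\in\mathcal K_1(\Lambda)$. This would force $f=0$. By \eqref{norm} and Proposition \ref{away}, $\Lambda$ is a $\log$-zero sequence.

\smallskip
\emph{Step 4: sufficiency.} Let $\Lambda$ be a $\log$-zero sequence. We apply Lemma \ref{mellin} with $\omega(t)=\frac12(t-1)_+$, so that $\eta\le Ce^{-t}$ and $\eta\in L^1(dt/t)$. Put
$$
u(t)=t^{\theta-1}h(t),\qquad f(n)=\int_0^\infty u(t)L_n(t)\,dt.
$$
To see that $f\in\ell^q$, take a smooth partition of unity $\sum_{j\in\mathbb Z}\phi(2^{-j}t)=1$ on $(0,\infty)$, with $\phi$ supported in $[1/2,2]$. Fix $j$, put $\tau=2^j$ and $u_j(t)=\phi(t/\tau)u(t)$, and let $f_j(n)=\int u_jL_n$. By \eqref{laguerre} and integration by parts,
$$
nf_j(n)=-\int_0^\infty\big(tu_j''+(1+t)u_j'+u_j\big)L_n\,dt.
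$$
We have $|u_j|\le C\tau^{\theta-1}\eta$, and the expression in brackets is at most $C(1+\tau^{-1})\tau^{\theta-1}\eta$ in modulus. Hence
$$
|f_j(n)|\le C\tau^\theta\min\Big(1,\frac{1+\tau^{-1}}n\Big)\int_{\tau/2}^{2\tau}\eta(t)e^{t/2}\,\frac{dt}t.
$$
Since $q>1$, the $\ell^q$ norm of the minimum is at most $C(1+\tau^{-1})^\theta$. Summing over $j$, we obtain
$$
\|f\|_q\le C\int_0^\infty(1+t)\,\eta(t)e^{t/2}\,\frac{dt}t<\infty.
$$

For $\sigma\ge1$ we have $k^{-s}\in\ell^1$, so the Laguerre series $t^s=\Gamma(s+1)\sum k^{-s}(n)L_n(t)$ is dominated by a multiple of $e^{t/2}$. Integration against $u$ gives
$$
\Gamma(s+1)\,W^sf(0)=\int_0^\infty h(t)t^{z-1}\,dt.
$$
By analytic continuation this holds on $\C_+$. Thus $W^{z-\theta}f(0)$ has zero sequence $\Lambda$, and $f$ is a nonzero functional that annihilates the root vectors. If $p=1$, we subtract from $f$ the constant sequence $f(0)$. This does not change $W^zf(0)$ for $z\in\C_+$, and it makes $f$ annihilate $k^0$ as well.
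\end{proof}

The Kriete--Trutt space consists of the functions $\zeta\mapsto\sum_nf(n)k^{-\zeta/(1-\zeta)}(n)$ on $\D$, with $f\in\ell^2$. On it the operator $I-\mathcal C_1$, where $\mathcal C_1$ is the classical Ces\`aro operator, becomes multiplication by $\zeta$; see \cite{KT1} and \cite[Section 4]{GPR}. The cases $p=2$ and $p=1$ of Theorem \ref{cesaro} give the following.

\begin{corollary}\label{KT}
\begin{itemize}
\item[(i)] A sequence $(\zeta_j)$ in $\D$ is the zero sequence of a nonzero function in the Kriete--Trutt space if and only if the points
$$
\lambda_j=\frac{1+\zeta_j}{2(1-\zeta_j)}
$$
form a $\log$-zero sequence. In particular, every subsequence of a zero sequence of this space is again a zero sequence.
\item[(ii)] Let $\Lambda$ be a sequence of distinct points with $\inf_\Lambda\Real\lambda>0$. There is a bounded nonconstant sequence $f$ with $W^\lambda f(0)=0$ for all $\lambda\in\Lambda$ if and only if $\Lambda$ is a $\log$-zero sequence.
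\end{itemize}
\end{corollary}

\section{Examples, final comments}

We first show that completeness is not determined by the real parts and the moduli of the exponents.

\begin{example}\label{example}
Let $\xi,b>0$ and $\kappa=4\xi/b^2$, and consider
$$
\Lambda_1=\big(\xi+ib\sqrt j\big)_{j\ge1},\qquad\Lambda_2=\big(\xi+(-1)^jib\sqrt j\big)_{j\ge1}.
$$
Then $\Lambda_1$ is a $\log$-zero sequence if and only if $\kappa<1$, and $\Lambda_2$ is one if and only if $\kappa\le1$.

Indeed, for both sequences and $r\ge1$,
$$
H_\Lambda(r)=4\int_1^r\Big(\sum_{|\lambda|\le s}\Real\lambda\Big)\frac{ds}{s^3}=\kappa\log r+O(1).
$$
If $\kappa>1$, Carleman's condition fails. If $\kappa<1$, Proposition \ref{sector} applies. Let $\kappa=1$. By Lemma \ref{average}, $G_\Lambda(r)=\log r+O(1)$ for $r\ge1$.

For $\lambda\in\Lambda_1$ and $y\le-1$ we have $|\lambda-iy|\ge|y|$, so Lemma \ref{lower} gives $H_{\Lambda_1}(y,\rho)\ge\log|y|-C$. Divide $(-2^{k+1},-2^k)$ into $k$ equal intervals, for each $k\ge1$. On these, $H_{\Lambda_1}(y,\rho)-\log(1+\rho)\ge\log k-C$. They form a long sequence, because $\sum k\cdot k^{-2}=\infty$.

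For $\Lambda_2$, Lemma \ref{heavy}(i) allows us to consider only $1\le\rho\le|y|/20$ with $|y|$ large. The number of points of $\Lambda_2$ with $|\Imag\lambda-y|\le\rho$ lies between $c\rho|y|$ and $Cy^2$, and each of them satisfies $|\lambda-iy|\le(1+\xi)\rho$. Treating these points separately in the proof of \eqref{upper}, we get
$$
H_{\Lambda_2}(y,\rho)\le\log|y|-c\,|y|/\rho+C\le\log\rho+C.
$$
So there are no $a$-heavy intervals for large $a$.
\end{example}

Taking $\xi=1-1/p$ and $b=\sqrt2$ in Theorem \ref{cesaro}, we obtain a statement about Ces\`aro numbers of imaginary order. Let $1<p<\infty$ and $\alpha\ge0$. The sequences $k^{i\sqrt{2j}}$, $j\ge1$, span $\tau_p^\alpha$ if and only if $p\ge2$. The sequences $k^{(-1)^ji\sqrt{2j}}$, $j\ge1$, span it if and only if $p>2$.

\begin{remark}
Theorem \ref{main} needs a restriction on the growth of $m$. The function $F(z)=e^{\pi z^2}\sin(\pi z^2)$ satisfies $|F(z)|\le e^{2\pi x^2}$ and vanishes at the points $\sqrt j$. So for $m(x)=2\pi x$ assertion (i) holds, while the series in (iv) diverges.
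\end{remark}

Two questions are left open by this paper.
\begin{itemize}
\item[(i)] Describe the complete systems $\mathcal K_p(\Lambda)$ for $p\ne2$ when $\Lambda$ approaches the imaginary axis.
\item[(ii)] Find a criterion for arbitrary complex exponents and weights that decay more slowly than those of Section \ref{half}. For separated positive exponents such weights are covered by \cite{Ma}.
\end{itemize}

\end{document}
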